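\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator*{\esup}{ess\,sup}

\title[A Baer--Nunziato system with several velocities]{A Baer--Nunziato System with Several Velocities\\ Derived from the Navier--Stokes--Fourier Equations}
\author{Claude}
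\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a rigorous derivation of a viscous Baer--Nunziato system in which every phase has its own velocity, pressure and temperature. The starting point is the free-interface Navier--Stokes--Fourier system, in dimension two or three, for compressible layers of thickness $\eps$ that slide on one another with friction and without surface tension. We prove that the limit system is locally well posed. Each of its smooth solutions, whatever its size and its relative velocities, is approximated to order $\eps$ by exact solutions of the interface problem on every compact interval of existence. The interfacial velocity, the interfacial pressure and the three relaxation terms are obtained without any closure assumption. We first compute the limit system formally. We then justify it by constructing solutions to the interface problem with bounds independent of $\eps$.
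\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the derivation of multifluid systems with several velocities. In the model of {\sc Baer} and {\sc Nunziato} \cite{BN}, two phases with distinct velocities, pressures and temperatures are present at each point. The volume fraction is carried by an interfacial velocity, and the phases push on each other through an interfacial pressure. Averaging the equations of the pure fluids, as in \cite{DP,IH}, determines neither of these quantities, nor the rates at which the phases relax towards equilibrium. They are usually postulated, under the constraint of an entropy inequality \cite{CGHS}. Can they be computed from the equations of the pure fluids, with a proof of convergence?

For models with \emph{one} velocity the answer is known. After the works of {\sc Serre} \cite{Se} and {\sc Hillairet} \cite{Hi} on density oscillations, {\sc Bresch} and {\sc Hillairet} derived such models by homogenization, first for constant viscosities \cite{BH1} and then, in dimension one, for phases of different viscosities \cite{BH2}. The latter paper is our starting point. It shows that the volume fraction is driven by the difference of the effective fluxes, at a rate fixed by the viscosities. The one-dimensional theory now covers distinct pressure laws \cite{BBL}, bubbles \cite{HMS} and thermal effects \cite{BBGL,Go}. {\sc Burtea} and {\sc Zatorska} \cite{BZ} have treated finite-energy weak solutions in dimension three. In all these works the phases adhere to one another. The velocity is then bounded in $H^1$, and only one velocity survives in the limit.

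For two velocities, the derivations we know of are formal. {\sc Ransom} and {\sc Hicks} \cite{RH} and {\sc Stewart} and {\sc Wendroff} \cite{SW} averaged a stratified flow over the section of a channel. The closest work to ours is by {\sc Le Vourc'h, Saleh} and {\sc Seguin} \cite{LSS}. They let the layers slip, scale the friction and the viscosities with the thickness, and obtain two-velocity, one-pressure models by asymptotic analysis. We borrow their configuration but keep the viscosities fixed, so that the pressures remain distinct. A similar scaling of the friction leads to the viscous shallow water equations \cite{GP,BrNo}.

\smallskip

Here is the microscopic problem. Let $m\in\{1,2\}$ and $d=m+1$. The channel $\T^m\times(0,\eps)$, with coordinates $(x,z)$, contains $k\geq2$ fluids. Fluid $j$ occupies
$$
\Omega_j(t)=\{\eps h^\eps_{j-1}(t,x)<z<\eps h^\eps_j(t,x)\},\qquad h^\eps_0=0,\quad h^\eps_k=1,
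$$
where its density, velocity and temperature satisfy
\begin{equation}\label{NS}
\begin{aligned}
&\p_t\rho+\dv_{x,z}(\rho v)=0,\qquad \rho(\p_t+v\cdot\nabla_{x,z})v=\dv_{x,z}\Sigma,\\
&\rho(\p_t+v\cdot\nabla_{x,z})e_j=\Sigma:\nabla_{x,z}v+\dv_{x,z}(K_j\nabla_{x,z}\theta),\\
&\Sigma=2\mu_j\mathbb D_{x,z}v+(\lambda_j\dv_{x,z}v-p_j)I .
\end{aligned}
\end{equation}
Here $\mathbb D$ is the symmetric gradient. Without subscript, $\nabla$, $\dv$ and $\mathbb D$ act on $x$ only. Let $n$ be the upward unit normal to the interface $\Gamma_j=\{z=\eps h_j^\eps\}$, and let $[f]=f^+-f^-$ be the upper trace minus the lower one. The interface moves with normal speed $v^+\cdot n=v^-\cdot n$, and
\begin{equation}\label{IC}
[\Sigma]n=0,\qquad (\Sigma n)_{\rm tan}=\eps\kappa_j[v],\qquad
(K\p_n\theta)^\pm=\eps\big(\beta_j[\theta]\mp\tfrac12\kappa_j|[v]|^2\big).
\end{equation}
These are Navier's friction law and a thermal contact law, the frictional heat being shared equally. On the walls,
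\begin{equation}\label{BC}
v\cdot n=0,\qquad(\Sigma n)_{\rm tan}=0,\qquad\p_n\theta=0 .
\end{equation}
The interfacial area per unit volume is of order $1/\eps$. The factor $\eps$ in \eqref{IC} therefore makes the exchanges per unit volume of order one.

The system that we obtain as $\eps\to0$ has unknowns $(\alpha_j,\rho_j,u_j,\theta_j)(t,x)$, with $u_j\in\R^m$ and $\sum_j\alpha_j=1$. Setting $D_j=\p_t+u_j\cdot\nabla$ and $\nu_j=2\mu_j+\lambda_j$, it is
\begin{equation}\label{BN}
\begin{aligned}
&D_j\alpha_j=\alpha_j\omega_j,\qquad\qquad \p_t(\alpha_j\rho_j)+\dv(\alpha_j\rho_ju_j)=0,\\
&\alpha_j\rho_jD_ju_j+\nabla(\alpha_jp_j)-\pi\nabla\alpha_j=\dv(\alpha_j\mathbb S_j)+\mathfrak f_j,\\
&\alpha_j\rho_jD_je_j+\alpha_jp_j\dv u_j+\pi D_j\alpha_j=\alpha_j\mathbb S_j:\nabla u_j+\dv(\alpha_jK_j\nabla\theta_j)+\mathfrak q_j ,
\end{aligned}
\end{equation}
with the closure laws
\begin{equation}\label{closure}
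\omega_j=\frac{p_j-\lambda_j\dv u_j-\pi}{\nu_j},\qquad
\pi=\Big(\sum_j\frac{\alpha_j}{\nu_j}\Big)^{-1}\sum_j\Big(\alpha_j\frac{p_j-\lambda_j\dv u_j}{\nu_j}-u_j\cdot\nabla\alpha_j\Big).
\end{equation}
The stresses and exchange terms are, with $\kappa_0=\kappa_k=\beta_0=\beta_k=0$,
\begin{equation}\label{exchange}
\begin{aligned}
\mathbb S_j&=2\mu_j\mathbb Du_j+\lambda_j(\dv u_j+\omega_j)I,\\
\mathfrak f_j&=\kappa_j(u_{j+1}-u_j)+\kappa_{j-1}(u_{j-1}-u_j),\\
\mathfrak q_j&=\beta_j(\theta_{j+1}-\theta_j)+\beta_{j-1}(\theta_{j-1}-\theta_j)
+\tfrac12\kappa_j|u_{j+1}-u_j|^2+\tfrac12\kappa_{j-1}|u_{j-1}-u_j|^2 .
\end{aligned}
\end{equation}
For $k=2$ this is a seven-equation Baer--Nunziato system with viscosity and heat conduction. In terms of $P_j=p_j-\lambda_j\dv u_j$, its closure reads
\begin{equation}\label{two}
\begin{gathered}
\p_t\alpha_1+u_I\cdot\nabla\alpha_1=\frac{\alpha_1\alpha_2}{\alpha_1\nu_2+\alpha_2\nu_1}(P_1-P_2),\qquad
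u_I=\frac{\alpha_2\nu_1u_1+\alpha_1\nu_2u_2}{\alpha_1\nu_2+\alpha_2\nu_1},\\
\pi=\frac{\alpha_1\nu_2P_1+\alpha_2\nu_1P_2-\nu_1\nu_2(u_1-u_2)\cdot\nabla\alpha_1}{\alpha_1\nu_2+\alpha_2\nu_1}.
\end{gathered}
\end{equation}

The main difficulty is to solve \eqref{NS}--\eqref{BC}. We know of no existence theory for this problem, even for fixed $\eps$. Particles facing each other across an interface drift apart, so the usual Lagrangian method does not apply. Moreover, when $[v]\neq0$, linearizing $[v]\cdot n=0$ costs one derivative of the interface, and there is no surface tension to restore it. We use coordinates that are Lagrangian in $z$ only, and we take as unknown a primitive of $(v,\theta)$ along the flow. The constraint becomes linear. The equations become a strongly damped wave system in which the loss of derivative is a transport term with symmetric coefficients. This term is harmless in an estimate of the displacement, performed one derivative above the estimate of the velocity.

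Section \ref{sec_res} contains the statements. Section \ref{sec_formal} computes the limit system, and Section \ref{sec_proof} contains the proofs. Two appendices give a Korn inequality for sliding layers and compare \eqref{two} with earlier closure laws.

\section{Mathematical results.}\label{sec_res}

We assume that $p_j(\rho,\theta)$ and $e_j=c_j\theta+e_j^c(\rho)$ are smooth on $(0,\infty)^2$, with constants $c_j>0$. This includes ideal, stiffened and van der Waals gases. The coefficients $\mu_j,\lambda_j,K_j$ are smooth functions of $\rho>0$ with
\begin{equation}\label{visc}
\mu_j>0,\qquad 2\mu_j+d\lambda_j>0,\qquad K_j>0,
\end{equation}
and $\kappa_j,\beta_j$ are nonnegative constants. Throughout, $0<\eps\leq1$.

\medskip
\noindent{\bf Conventions for layered flows.} We label the material surfaces by $y\in(0,k)$, fluid $j$ corresponding to $I_j=(j-1,j)$. Given initial interfaces $h_j^0$, let $\zeta^0(x,\cdot)$ be continuous and affine on each $I_j$, with $\zeta^0(x,j)=\eps h^0_j(x)$. Let $z=\zeta(t,x,y)$ be the image of the surface $z=\zeta^0(x,y)$ under the flow. We regard all unknowns as functions of $(t,x,y)$ and write $v=(u,v_d)$. The material derivative is then $D=\p_t+u\cdot\nabla$, and $D\zeta=v_d$. We define $X=(\Phi,\zeta,\Theta)\in\R^m\times\R\times\R$ by
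\begin{equation}\label{X}
DX=(v,\theta),\qquad X|_{t=0}=(0,\zeta^0,0).
\end{equation}
We set $\p_d=\eps^{-1}\p_y$ and $\p=(\nabla,\p_d)$. These derivatives are taken layer by layer. We write $\la\cdot,\cdot\ra$ for the scalar product of $L^2(dx\,dy)$, and
$$
\|f\|_\sigma=\|f\|_{L^2_yH^\sigma_x},\qquad |f|_\sigma=\|f\|_{L^\infty_yH^\sigma_x}.
$$
For an integer $s\geq10$, equal to $10$ unless otherwise stated, we put
\begin{align*}
E[X]&=\|X\|_s+\|\p X\|_s+\|X_t\|_{s-1}+\|\p X_t\|_0+|\p X|_4,\\
G[X]&=\|\p X_t\|_{s-1}+\|X_{tt}\|_0+|\p X_t|_3 .
\end{align*}
A \emph{strong solution} on $[0,T]$ is a solution of \eqref{NS}--\eqref{BC} for which $E[X]\in L^\infty(0,T)$, $G[X]\in L^2(0,T)$, and $\p_d\zeta$, $\det(I-\nabla\Phi)$ and $\theta$ have positive lower bounds. The conditions on the stress and on the heat flux are understood in the variational sense \eqref{weak} below. In each phase, $(v,\theta)$ then lies in $L^\infty_tH^1\cap L^2_tW^{1,\infty}$ and its material derivative is square integrable.

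A \emph{macroscopic state} is a family $(\alpha_j,\rho_j,u_j,\theta_j)_j$ with $\alpha_j,\rho_j,\theta_j>0$ and $\sum_j\alpha_j=1$ which satisfies the mass equations in \eqref{BN}. Put $h_j=\alpha_1+\dots+\alpha_j$. The \emph{lift} of the state is the layered flow given, for $y\in I_j$, by
$$
\zeta^a=\eps\big(h_{j-1}+(y-j+1)\alpha_j\big),\qquad \rho^a=\rho_j,\qquad v^a=(u_j,D_j\zeta^a),\qquad\theta^a=\theta_j .
$$
We denote by $X^a$ the corresponding unknown \eqref{X}.

\medskip

Our first result concerns the limit system.

\begin{theorem}\label{thm_BN}
Let $\ell\geq20$. Consider initial data in $C^\infty(\T^m)$ with $\alpha_j,\rho_j,\theta_j>0$ and $\sum_j\alpha_j=1$. There exist $T>0$ and a unique macroscopic state of class $C^\ell([0,T]\times\T^m)$ which solves \eqref{BN}--\eqref{exchange} with these data.
\end{theorem}

The main result is the justification of this system.

\begin{theorem}\label{thm_main}
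Let $T>0$, and let $(\alpha_j,\rho_j,u_j,\theta_j)_j$ be any macroscopic state of class $C^{20}([0,T]\times\T^m)$ solving \eqref{BN}--\eqref{exchange}. There exist $\eps_0,C>0$ with the following property.

Let $(h^0_j,\rho^0,v^0,\theta^0)$ be initial data for \eqref{NS}--\eqref{BC}, with $[v^0]\cdot n=0$ on the interfaces and $v^0\cdot n=0$ on the walls. Set $g^0=(v^0,\theta^0)-(v^a,\theta^a)|_{t=0}$ and
$$
\delta_0=\max_j\|h_j^0-h_j(0)\|_{C^{16}(\T^m)}+\esup_y\big\|\big(\rho^0-\rho^a(0),\,g^0,\,\p_dg^0\big)\big\|_{C^{16}(\T^m)} .
$$
If $\eps+\delta_0\leq\eps_0$, then:
\begin{itemize}
\item problem \eqref{NS}--\eqref{BC} has a unique strong solution $(h_j^\eps,\rho^\eps,v^\eps,\theta^\eps)$ on $[0,T]$;
\item for all $t\in[0,T]$ and all $j$, almost everywhere in $\Omega_j(t)$,
\begin{equation}\label{rate}
|h_j^\eps-h_{j-1}^\eps-\alpha_j|+|\rho^\eps-\rho_j|+|v^\eps-(u_j,0)|+|\theta^\eps-\theta_j|\leq C(\eps+\delta_0).
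\end{equation}
\end{itemize}
\end{theorem}

The data need not satisfy the conditions on the stress and the heat flux in \eqref{IC}--\eqref{BC}. In particular one may start from the lift itself, and then $\delta_0=0$. No smallness is required of the relative velocities or of the contrast between the fluids, and the pressure laws need not be monotone.

By reflection we obtain a homogenization result in a fixed domain. As in \cite{BH2}, the Young measure is a convex combination of $k$ Dirac masses. It now records oscillations of the velocity and of the temperature as well.

\begin{corollary}\label{cor}
Take a solution of \eqref{BN}--\eqref{exchange} as in Theorem \ref{thm_main}, and let $1/\eps$ be a large integer. There is a solution of \eqref{NS}--\eqref{BC} in $[0,T]\times\T^m\times(0,1)$, with $(k-1)/\eps$ interfaces, such that for every continuous $\Psi$, every $j$ and every $t$,
$$
\mathbf 1_{\text{\rm fluid }j}\,\Psi(\rho^\eps,v^\eps,\theta^\eps)\rightharpoonup\alpha_j\Psi\big(\rho_j,(u_j,0),\theta_j\big)\quad\text{weakly-$*$ in }L^\infty(\T^m\times(0,1))\text{ as }\eps\to0 .
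$$
\end{corollary}

These results concern layered mixtures and well-prepared data, and they hold as long as the limit solution is smooth. We make no claim about dispersed mixtures, or about the inviscid system obtained by deleting the diffusion terms from \eqref{BN}.

\section{Formal derivation for layered flows.}\label{sec_formal}

\subsection{General setting}
Let $J=\p_d\zeta$ and $r=\rho J$. The volume element is $\eps J\,dx\,dy$, and $\nabla_{x,z}$ becomes
$$
\nabla^\zeta=\big(\nabla-J^{-1}\nabla\zeta\,\p_d,\ J^{-1}\p_d\big).
$$
Applying $\p_d$ to $D\zeta=v_d$ gives $\dv^\zeta v=\dv u+DJ/J$. The continuity equation is therefore $\p_tr+\dv(ru)=0$. Since $D(x-\Phi)=0$, it is solved by
\begin{equation}\label{mass}
r=r^0(x-\Phi,y)\det(I-\nabla\Phi),\qquad r^0=\rho^0\p_d\zeta^0 .
\end{equation}

Let $V$ be the space of fields $\eta=(\varphi,\chi,\vartheta)\in\R^m\times\R\times\R$ which are $H^1$ in each layer, with $\chi$ continuous across the interfaces and zero at $y=0$ and $y=k$. Define the invertible matrix $L=L(\nabla X)$ by
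$$
L\eta=\eta+(\tilde\varphi\cdot\nabla)X=:(w,\psi),\qquad\tilde\varphi=(I-\nabla\Phi)^{-1}\varphi .
$$
Thus $w=(\tilde\varphi,\chi+\tilde\varphi\cdot\nabla\zeta)$ and $w\cdot(-\nabla\zeta,1)=\chi$. As $\eta$ ranges over $V$, the function $\psi$ is arbitrary, and $w$ ranges over the fields that are tangent to the walls and have a continuous normal component. Equation \eqref{X} means that
\begin{equation}\label{vX}
(v,\theta)=LX_t .
\end{equation}
Hence the kinematic conditions are exactly $X_t\in V$.

We multiply the momentum equation by $w$ and the energy equation by $\psi$, integrate by parts and divide by $\eps$. These two equations, with the remaining conditions in \eqref{IC}--\eqref{BC}, amount to $\cN(X;\eta)=0$ for all $\eta\in V$ and almost all $t$, where
\begin{equation}\label{weak}
\begin{aligned}
\cN(X;\eta)={}&\iint r\,(Dv\cdot w+c\,D\theta\,\psi)+J\big(\Sigma:\nabla^\zeta w+K\nabla^\zeta\theta\cdot\nabla^\zeta\psi-Q\psi\big)\,dx\,dy\\
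&+\sum_{j=1}^{k-1}\int_{y=j}\Big(\kappa_j[v]\cdot[w]+\beta_j[\theta][\psi]-\kappa_j|[v]|^2\frac{\psi^++\psi^-}2\Big)\sqrt{1+|\nabla\zeta|^2}\,dx
\end{aligned}
\end{equation}
and $Q=\Sigma:\nabla^\zeta v+\rho^2(e^c)'(\rho)\dv^\zeta v$. We omit the index of the fluid when it is clear.

Conversely, let $X$ have the regularity and the lower bounds of a strong solution, with $X(0)$ as in \eqref{X}, $X_t\in V$ and $\cN(X;\cdot)=0$. Then $(t,x,y)\mapsto(t,x,\zeta)$ is bi-Lipschitz, and \eqref{mass}--\eqref{vX} define a strong solution. From now on $X$ is the only unknown.

\subsection{The limit system}
We evaluate $\cN$ on the lift of an arbitrary macroscopic state. For such a state, \emph{define} $\omega_j=D_j\alpha_j/\alpha_j$, define $\mathbb S_j,\mathfrak f_j,\mathfrak q_j$ by \eqref{exchange}, and set
\begin{align*}
\sigma_j&=\nu_j\omega_j+\lambda_j\dv u_j-p_j,\\
\mathcal M_j&=\alpha_j\rho_jD_ju_j+\nabla(\alpha_jp_j)+\sigma_j\nabla\alpha_j-\dv(\alpha_j\mathbb S_j)-\mathfrak f_j,\\
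\mathcal Q_j&=\alpha_j\rho_jD_je_j+\alpha_jp_j\dv u_j-\sigma_jD_j\alpha_j-\alpha_j\mathbb S_j:\nabla u_j-\dv(\alpha_jK_j\nabla\theta_j)-\mathfrak q_j .
\end{align*}
In layer $j$ we have $J=\alpha_j$, $\nabla^\zeta u=(\nabla u_j,0)$ and $\nabla^\zeta v_d=(b,\omega_j)$, where $b=\nabla v_d-\omega_j\nabla\zeta$. The horizontal, mixed and vertical blocks of $\Sigma$ are thus $\mathbb S_j-p_jI$, $\mu_jb$ and $\sigma_j$. It follows that
\begin{align*}
J\Sigma:\nabla^\zeta w={}&(\mathbb S_j-p_jI):(\alpha_j\nabla\tilde\varphi-\p_d\tilde\varphi\otimes\nabla\zeta)
+\sigma_j(\p_d\chi+\tilde\varphi\cdot\nabla\alpha_j+\p_d\tilde\varphi\cdot\nabla\zeta)\\
&+\mu_jb\cdot(\p_d\tilde\varphi+\alpha_j\nabla w_d-\p_dw_d\nabla\zeta),\\
J\nabla^\zeta\theta\cdot\nabla^\zeta\psi={}&\nabla\theta_j\cdot(\alpha_j\nabla\psi-\p_d\psi\nabla\zeta),\\
rc\,D\theta-JQ={}&\alpha_j\rho_jD_je_j-\alpha_j\big((\mathbb S_j-p_jI):\nabla u_j+\sigma_j\omega_j+\mu_j|b|^2\big).
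\end{align*}
On the interfaces, $[v_d]=[u]\cdot\nabla\zeta$. We express each trace of a test function by
$$
f(j^-)=\int_{I_j}\big(f+\eps(y-j+1)\p_df\big)\,dy
$$
or by its analogue at the other end of the layer. Integrating by parts in $x$, we get the identity
\begin{equation}\label{cons}
\cN(X^a;\eta)=\sum_j\int_{\T^m}\int_{I_j}\big(\mathcal M_j\cdot\tilde\varphi+\mathcal Q_j\psi+\sigma_j\p_d\chi\big)\,dy\,dx+\la F^a,\p\eta\ra+\la f^a,\eta\ra .
\end{equation}
Every term of $F^a$ and $f^a$ contains one of the factors $\eps$, $\nabla\zeta$, $b$, $Dv_d$. Since $\zeta^a/\eps$ does not depend on $\eps$, a state of class $C^{s+10}$ gives
\begin{equation}\label{cons2}
\sup_y\|(F^a,f^a)\|_{C^{s+1}_{t,x}}\leq C\eps .
\end{equation}

The only constraint on $\p_d\chi$ is $\int_0^k\p_d\chi\,dy=0$. So the sum in \eqref{cons} vanishes on $V$ if and only if $\mathcal M_j=\mathcal Q_j=0$ and the $\sigma_j$ have a common value, which we call $-\pi$. This gives the formula for $\omega_j$ in \eqref{closure}. Finally, $\sum_j\p_t\alpha_j=0$ reads
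\begin{equation}\label{sat}
\sum_j\alpha_j\omega_j=\sum_ju_j\cdot\nabla\alpha_j ,
\end{equation}
and this gives the formula for $\pi$. We have found \eqref{BN}--\eqref{exchange}.

\section{Mathematical proofs.}\label{sec_proof}

We first identify the structure of \eqref{weak}. We then estimate linear systems with this structure, uniformly in $\eps$, and conclude by a fixed point.

\subsection{Structure of the equations}
We parametrize every layer by $y\in(0,1)$, through the label $j-1+y$ if $j$ is odd and $j-y$ if $j$ is even. Then $X$ is a map from $\T^m\times(0,1)$ to $\R^{k(m+2)}$, and both sides of each interface lie at the same endpoint. Consequently
$$
V=\{\eta\in H^1(\T^m\times(0,1)):\ \eta(x,0)\in V_0,\ \eta(x,1)\in V_1\}
$$
for two fixed subspaces $V_0,V_1$ of $\R^{k(m+2)}$. We shall also use the subspace $V^\flat\subset V$ of fields for which, in each layer, $\varphi$ and $\vartheta$ are independent of $y$ and $\chi$ is affine in $y$. The letter $W$ stands for either $V$ or $V^\flat$. We put
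$$
\cU X=(X,\p X,X_t),\qquad\cW X=(\nabla\p X,\p X_t).
$$
The index $i$ is always summed over the horizontal directions $1,\dots,m$.

\begin{lemma}\label{lem_struct}
We have
$$
\cN(X;\eta)=\la(\mathsf MX_t)_t,\eta\ra+\la\mathsf A\,\p X_t+\mathsf A_i\,\p_i\p X+\mathsf B,\p\eta\ra+\la\mathsf R,\eta\ra,
$$
where:
\begin{itemize}
\item $\mathsf M=\mathsf M(X,\nabla X)$ is symmetric and positive definite;
\item $\mathsf A=\mathsf A(X,\p X)$ and $\mathsf A_i=\mathsf A_i(\cU X)$ are symmetric, and the diagonal block $\mathsf A^{dd}$ of $\mathsf A$ associated with $\p_d$ is positive definite;
\item $\mathsf B=\mathsf B(\cU X)$, and $\mathsf R=\mathsf R(\cU X,\cW X)$ is a polynomial of degree at most two in $\cW X$.
\end{itemize}
Besides the displayed arguments, these functions depend on $\eps y$ and on $(r^0,\nabla r^0)(x-\Phi,y)$. They are smooth in all these quantities where $r^0$, $J$, $\det(I-\nabla\Phi)$ and $\theta$ are positive.
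\end{lemma}

\begin{proof}
Let a prime denote any first derivative. Differentiating \eqref{X} gives $(v,\theta)'=DX'+(u'\cdot\nabla)X$. The horizontal part of this identity is $u'=(I-\nabla\Phi)^{-1}D\Phi'$. Hence $(v,\theta)'=L\,DX'$, and in particular
$$
\p(v,\theta)=L(\p X_t+u^i\p_i\p X),\qquad D(v,\theta)=L(X_{tt}+2u\cdot\nabla X_t+u\otimes u:\nabla^2X).
$$
In each layer we take $\mathsf M=rL^\top{\rm diag}(I_d,c)L$. The inertial term differs from $\la(\mathsf MX_t)_t,\eta\ra$ by terms of type $\mathsf R$.

The viscous and conductive terms are $\mathfrak a(\p(v,\theta),\p(L\eta))$, where $\mathfrak a$ is a symmetric bilinear form depending on $\rho$ and $\p\zeta$. We set $\mathsf Aq\cdot q'=\mathfrak a(Lq,Lq')$ and $\mathsf A_i=u^i\mathsf A$, layer by layer. The block $\mathsf A^{dd}$ is positive definite by \eqref{visc}, since a nonzero matrix of rank one has a nonzero symmetric part. As $\p L$ is linear in $\nabla\p X$, the terms containing $(\p L)\eta$ are of type $\mathsf R$. So is the term containing $Q$. The pressure contributes to $\mathsf B$ and $\mathsf R$.

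An interface term located at $y=1$ has the form
$$
\int_{y=1}\mathsf g(\nabla X,X_t)\cdot\eta\,dx=\la\eps y\,\mathsf g,\p_d\eta\ra+\la\mathsf g+\eps y\,\p_d\mathsf g,\eta\ra,
$$
and $\p_d\mathsf g$ is linear in $\cW X$. At $y=0$ we use the weight $1-y$ in place of $y$.
\end{proof}

\subsection{Uniform estimates}
We use the Moser inequalities on $\T^m$ (see \cite[Chapter 2]{Ma}). For integers $\sigma\geq1$ and multi-indices $|a|\leq\sigma$,
\begin{align*}
\|fg\|_{H^\sigma}&\lesssim\|f\|_{L^\infty}\|g\|_{H^\sigma}+\|f\|_{H^\sigma}\|g\|_{L^\infty},\\
\|[\nabla^a,f]g\|_{L^2}&\lesssim\|\nabla f\|_{L^\infty}\|g\|_{H^{\sigma-1}}+\|f\|_{H^\sigma}\|g\|_{L^\infty},
\end{align*}
and $\|\mathsf g(\cdot,f)\|_{H^\sigma}\leq C(\|f\|_{L^\infty})\|\mathsf g\|_{C^\sigma}(1+\|f\|_{H^\sigma})$. We apply them for each fixed $y$, recalling that $H^2(\T^m)\subset L^\infty$. Applying $\sup_y|f|^2\leq\|f\|_{L^2_y}^2+2\|f\|_{L^2_y}\|\p_yf\|_{L^2_y}$ to each Fourier mode in $x$, we also get
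\begin{equation}\label{trace}
|f|_\sigma\lesssim\|f\|_\sigma+\|\p f\|_\sigma,\qquad|f|_4^2\lesssim\|f\|_8(\|f\|_0+\|\p f\|_0).
\end{equation}

Let $\cX$ be the space of functions $Y:[0,T]\to W$ with $Y(0)=Y_t(0)=0$ and
$$
\|Y\|_{\cX}^2=\esup_{(0,T)}E[Y]^2+\int_0^TG[Y]^2<\infty .
$$
By \eqref{trace}, with $E=E[Y]$ and $G=G[Y]$,
\begin{equation}\label{basic}
\begin{aligned}
|\cU Y|_4+\|\cU Y\|_{s-1}+|Y|_s+\|Y\|_{s+1}+\|\cW Y\|_0&\lesssim E,\\
\|\cU Y\|_s+\|(\cU Y)_t\|_0+\|\cW Y\|_{s-1}+|\cW Y|_3&\lesssim E+G .
\end{aligned}
\end{equation}

We consider the linear problem
\begin{equation}\label{lin}
\begin{gathered}
\la(MY_t)_t,\eta\ra+\la\cF,\p\eta\ra+\la\cH,\eta\ra=0\qquad\text{for all }\eta\in W,\\
\cF=A\,\p Y_t+\cE,\qquad\cE=A_i\,\p_i\p Y+B\,\cU Y+F,\qquad\cH=R\,(\cU Y,\cW Y)+f .
\end{gathered}
\end{equation}
The coefficients are matrices depending on $(t,x,y)$, and $M,A,A_i$ are symmetric. We assume that, for a constant $\Lambda$ and a function $\gamma(t)\geq1$ with $\|\gamma\|_{L^2(0,T)}\leq\Lambda$,
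\begin{equation}\label{H}
\begin{aligned}
&M\geq\Lambda^{-1}I,\qquad A^{dd}\geq\Lambda^{-1}I,\qquad\la A\p\eta,\p\eta\ra\geq\Lambda^{-1}\|\p\eta\|_0^2-\Lambda\|\eta\|_0^2\quad(\eta\in V),\\
&|M|_{s-1}+\|(M,A)\|_s+|(A,A_i,B)|_4+\|(A_i,B)\|_{s-1}\leq\Lambda,\\
&\|(A_i,B)\|_s+\|\p_t(A_i,B)\|_0+|(M_t,A_t,R)|_2+\|(M_t,R)\|_{s-1}\leq\gamma .
\end{aligned}
\end{equation}
The sources are measured by
$$
S(t)=\|F\|_s+|F|_4+\|F_t\|_0+\|f\|_{s-1},\qquad\cS^2=\|F(0)\|_0^2+\int_0^TS^2 .
$$

\begin{proposition}\label{prop_lin}
Assume \eqref{H} and $\cS<\infty$. Then \eqref{lin} has a unique solution $Y\in\cX$, and $\|Y\|_{\cX}\leq C\cS$. The constant depends only on $\Lambda$, $s$ and $k$.
\end{proposition}

The proof borrows three classical ideas. The velocity gradient is bounded through the flux, as in \cite{Ho,De,BH2}. The strain is recovered from the stress by an evolution equation, as in viscoelasticity \cite{Pe}. Fractional time regularity is extracted from the equation, as in \cite{Li}.

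\begin{proof}
Let $N$ be a power of two. Let $W_N$ consist of the elements of $W$ that are trigonometric polynomials of degree at most $N$ in $x$ and are piecewise affine in $y$ on the uniform mesh of size $1/N$. These spaces increase, are stable under $\nabla$, and have a dense union in $W$. With $W_N$ in place of $W$, problem \eqref{lin} is a linear differential system. It has a solution $Y\in H^2(0,T;W_N)$ with zero initial data. We prove the estimate for this $Y$, uniformly in $N$. Existence follows by weak convergence. Uniqueness is proved in Lemma \ref{lem_low} below.

Write $Z=Y_t$, and note that $T\leq\Lambda^2$. From \eqref{basic} and \eqref{H},
\begin{equation}\label{prod}
\begin{gathered}
\|\cE\|_{s-1}+\|\cF\|_0\lesssim E+S,\qquad\|\cF\|_{s-1}\lesssim E+G+S,\\
\|\cH\|_0\lesssim\gamma E+S,\qquad\|\cH\|_{s-1}\lesssim\gamma(E+G)+S .
\end{gathered}
\end{equation}
Set $\cK(t)^2=\sup_{[0,t]}E^2+\int_0^tG^2+\cS^2$. We call a function $q(t)$ \emph{negligible} if, for every $\delta>0$,
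$$
|q(t)|\leq\delta\cK(t)^2+C_\delta\Big(\cS^2+\int_0^t\gamma^2E^2\Big)\quad\text{on }[0,T].
$$
By Gronwall's lemma, it suffices to show that $\cK^2$ is negligible. We use the following facts.
\begin{itemize}
\item If $q$ is negligible, so is $\sup_{[0,t]}|q|$.
\item If $\int_0^tq^2$ is negligible, so is $\int_0^t|q|(\gamma E+G+S)$. This applies to $q=\gamma E+S$.
\item The integrals $\int_0^t\|\p Z\|_{s-2}^2$ and $\int_0^t\|\cF\|_8^2$ are negligible. This follows by interpolation between the orders $0$ and $s-1\geq9$.
\end{itemize}

\medskip
\noindent{\bf Step 1. Bounds that are uniform in $y$.} We show that
\begin{equation}\label{st1}
|\p Y(t)|_4^2+\int_0^t|\p Z|_3^2\quad\text{is negligible.}
\end{equation}
The function $\|Y(t)\|_5^2+\|\p Y(t)\|_5^2\lesssim\int_0^tE(E+G)$ is negligible, and so is $\int_0^t(\|Z\|_5^2+\|\p Z\|_5^2)$. By \eqref{trace}, this settles the horizontal derivatives in \eqref{st1}. It also settles the case $W=V^\flat$, where $\p Y$ is affine in $y$ and the norms $|\cdot|_\sigma$ and $\|\cdot\|_\sigma$ are equivalent.

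Let $W=V$. Split $\cF=(\cF_x,\cF_d)$ and put $H=(MZ)_t+\cH-\dv\cF_x$, so that $\|H\|_0\lesssim\gamma E+G+S$. Given two cells $I,I'$ of the mesh, we test \eqref{lin} with a Fourier mode $\xi$ multiplied by $N\int_0^y(\mathbf 1_I-\mathbf 1_{I'})$. If $I$ and $I'$ lie in an interval of length $l$, we find that the means of $\widehat\cF_d(\xi,\cdot)$ over $I$ and $I'$ differ by at most $l^{1/2}\|\widehat H(\xi)\|_{L^2_y}$. Averaging over $I'$ gives, for $l\in\{1/N,\dots,1\}$,
$$
\Big|N\int_I\widehat\cF_d(\xi,y)\,dy\Big|\lesssim l^{-1/2}\|\widehat\cF_d(\xi)\|_{L^2_y}+l^{1/2}\|\widehat H(\xi)\|_{L^2_y}.
$$
This extends to all $l\in(0,1]$, the case $l<1/N$ being the Cauchy--Schwarz inequality. We optimize in $l$ and sum over $\xi$. Let $P_N$ be the Fourier truncation, and let $\Pi$ be $P_N$ followed by averaging on the cells. We obtain
$$
|\Pi\cF_d|_4^2\lesssim\|\cF\|_8(\|\cF\|_0+\|H\|_0).
$$
Hence $\int_0^t|\Pi\cF_d|_4^2$ is negligible.

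The function $q=\p_dY$ is independent of $y$ on each cell. We have $\cF_d=A^{dd}q_t+A_i^{dd}\p_iq+\mathcal G$, where
$$
|\mathcal G|_4\lesssim|Z|_5+|Y|_6+|\cU Y|_4+|F|_4\lesssim\|\p Z\|_5+E+S .
$$
Denoting cell averages by bars, we get on each cell
$$
P_N\big(\overline{A^{dd}}\,q_t+\overline{A_i^{dd}}\,\p_iq\big)=\varpi:=\Pi(\cF_d-\mathcal G),
$$
and $\int_0^t|\varpi|_4^2$ is negligible. This is a truncated symmetric hyperbolic system on $\T^m$. Its coefficients are bounded in $H^4$, and $\overline{A^{dd}}\geq\Lambda^{-1}I$. We apply $\nabla^a$, $|a|\leq3$, and multiply by $\nabla^aq_t$. The commutator is bounded by $\|q_t\|_{H^2}$, which we interpolate between $H^3$ and the estimate for $a=0$. This gives
$$
\|q_t\|_{H^3}\lesssim\|q\|_{H^4}+\|\varpi\|_{H^3}\lesssim E+|\varpi|_4 .
$$
Next we apply $\nabla^a$, $|a|\leq4$, and multiply by $\nabla^aq$. Symmetry, the bound $|A_t|_2\leq\gamma$ and the last inequality give
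$$
\|q(t)\|_{H^4}^2\lesssim\int_0^t(\gamma E^2+E|\varpi|_4).
$$
Both bounds are independent of the cell, and \eqref{st1} follows.

\medskip
\noindent{\bf Step 2. The velocity.} We show that
\begin{equation}\label{st2}
\|Z(t)\|_{s-1}^2+\int_0^t\|\p Z\|_{s-1}^2\quad\text{is negligible.}
\end{equation}
For $|a|\leq s-1$, we test with $(-1)^{|a|}\nabla^{2a}Z$. With $\Xi_a=[\nabla^a,M]Z$, this gives
\begin{multline*}
\tfrac12\la M\nabla^aZ,\nabla^aZ\ra(t)+\int_0^t\la A\p\nabla^aZ,\p\nabla^aZ\ra=-\int_0^t\la\p_t\Xi_a,\nabla^aZ\ra\\
-\int_0^t\Big(\la\tfrac12M_t\nabla^aZ+\nabla^a\cH,\nabla^aZ\ra+\la[\nabla^a,A]\p Z+\nabla^a\cE,\p\nabla^aZ\ra\Big).
\end{multline*}
Since $\|[\nabla^a,A]\p Z\|_0\lesssim\|\p Z\|_{s-2}+|\p Z|_3$, the last integral is negligible by \eqref{prod} and \eqref{st1}. The term containing $\p_t\Xi_a$ needs a different argument, because we control no horizontal derivative of $Z_t$. We share the time derivative between the two factors.

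Fix $t$, write $\cK=\cK(t)$, and put $f^{(h)}(\tau)=f(\tau+h)-f(\tau)$ for $0<h\leq1$. Let $0<\tau<t-h$. We integrate \eqref{lin} over $(\tau,\tau+h)$ and test with $\sum_{|a|\leq s-1}(-1)^{|a|}\nabla^{2a}Z^{(h)}(\tau)$. We use $(MZ)^{(h)}=M(\tau+h)Z^{(h)}+M^{(h)}Z$ and the bounds
\begin{equation}\label{Mh}
\|[\nabla^a,M(\tau+h)]Z^{(h)}\|_0\lesssim\|Z^{(h)}\|_{s-2},\qquad
\|\nabla^a(M^{(h)}Z)\|_0+\|M^{(h)}\nabla^aZ\|_0\lesssim\cK\int_\tau^{\tau+h}\gamma .
\end{equation}
After interpolation of $\|Z^{(h)}\|_{s-2}$, we obtain
$$
\|Z^{(h)}\|_{s-1}^2\lesssim\|Z^{(h)}\|_0^2+\|\p Z^{(h)}\|_{s-1}\int_\tau^{\tau+h}\|\cF\|_{s-1}+\cK\int_\tau^{\tau+h}\big(\|\cH\|_{s-1}+\gamma\cK\big).
$$
By \eqref{prod} and $\|Z_t\|_0\leq G$, it follows that $\int_0^{t-h}\|Z^{(h)}\|^2_{s-1}\,d\tau\lesssim h\cK^2$.

We extend $Z$ and $M$ from $[0,t]$ to $[0,2t]$ by even reflection, and then to $\R$ by constants. Thus $Z$ vanishes outside $[0,2t]$. The times $\tau$ for which $(\tau,\tau+h)$ contains $0$, $t$ or $2t$ form a set of measure at most $3h$, on which we use $\|Z\|_{s-1}\leq\cK$. Therefore
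$$
\int_\R\|Z^{(h)}\|_{s-1}^2\lesssim h\cK^2,\qquad\int_\R\|Z^{(h)}\|_0^2\lesssim h^2\cK^2 .
$$
Let $\iota=1/(2s-2)$ and $g=\mathbf 1_{(0,t)}\nabla^aZ$. Interpolating at the order $s-2$ and using \eqref{Mh}, we get
$$
\|\Xi_a^{(h)}\|_{L^2(\R;L^2)}\lesssim h^{\frac12+\iota}\cK,\qquad\|g^{(h)}\|_{L^2(\R;L^2)}\lesssim h^{\frac12}\cK .
$$
We compute $\int_\R\la\p_t\Xi_a,g\ra$ by Plancherel's formula in time. The choice $h=2^{-l}$ shows that the frequencies of modulus in $[2^l,2^{l+1}]$ contribute at most $C2^{-\iota l}\cK^2$. Moreover $\|\Xi_a\|_{L^2(\R;L^2)}\lesssim\cK$. For every integer $l_0\geq0$ we conclude that
$$
\Big|\int_0^t\la\p_t\Xi_a,\nabla^aZ\ra\Big|\lesssim2^{-\iota l_0}\cK^2+2^{l_0}\cK\Big(\int_0^tE^2\Big)^{1/2}.
$$
So this term is negligible, and the coercivity in \eqref{H} gives \eqref{st2}.

\medskip
\noindent{\bf Step 3. The displacement.} We show that
\begin{equation}\label{st3}
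\|Y(t)\|_s^2+\|\p Y(t)\|_s^2\quad\text{is negligible.}
\end{equation}
First, $\|Y(t)\|_s^2\lesssim\int_0^tE(E+G)$. Next we test with $(-1)^{|a|}\nabla^{2a}Y$, $|a|\leq s$. The inertial term is
$$
\la\nabla^a(MZ),\nabla^aY\ra(t)-\int_0^t\la\nabla^a(MZ),\nabla^aZ\ra .
$$
Its modulus is at most $C\|Z(t)\|_{s-1}\|Y(t)\|_{s+1}+C\int_0^t(E+\|\p Z\|_{s-1})^2$, which is negligible by \eqref{st2}. By the symmetry of $A$ and $A_i$, the principal terms are, with $q=\p\nabla^aY$,
\begin{equation}\label{sym}
\la Aq_t+A_i\p_iq,q\ra=\frac12\frac d{dt}\la Aq,q\ra-\frac12\la(A_t+\p_iA_i)q,q\ra .
\end{equation}
This is where the derivative lost to the slip is recovered. The other terms satisfy
$$
\|[\nabla^a,A]\p Z\|_0+\|[\nabla^a,A_i]\p_i\p Y\|_0+\|B\,\cU Y+F\|_s+\|\cH\|_{s-1}\lesssim\gamma(E+G)+S .
$$
They are multiplied by $\|\p Y\|_s+\|Y\|_{s+1}\lesssim E$, so their contributions are negligible. Now \eqref{st3} follows from the coercivity of $A$.

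\medskip
\noindent{\bf Step 4. The acceleration.} We test with $Z_t$:
$$
\int_0^t\la MZ_t,Z_t\ra+\la\tfrac12A\p Z+\cE,\p Z\ra(t)=\int_0^t\Big(\la\tfrac12A_t\p Z+\cE_t,\p Z\ra-\la M_tZ+\cH,Z_t\ra\Big).
$$
We have $\|\p Z\|_0\leq E$, $\|\cE_t\|_0\lesssim\gamma E+G+S$ and $\|M_tZ+\cH\|_0\lesssim\gamma E+S$. So the right-hand side is negligible. So is
$$
\|\cE(t)\|_0^2\lesssim\|Y\|_0^2+\|\p Y\|_1^2+\|Z\|_0^2+\cS^2,
$$
by \eqref{st2} and \eqref{st3}. Hence $\|\p Z(t)\|_0^2+\int_0^t\|Z_t\|_0^2$ is negligible. Together with \eqref{st1}, \eqref{st2} and \eqref{st3}, this accounts for every term of $\cK^2$.
\end{proof}

Differences of solutions are measured by the weaker quantities
$$
E_*[Y]=\|Y\|_1+\|\p Y\|_1+\|Y_t\|_0,\qquad G_*[Y]=\|\p Y_t\|_0 .
$$

\begin{lemma}\label{lem_low}
Assume \eqref{H}. Let $Y\in\cX$ solve \eqref{lin} with sources $F$ and $f+g_t$, where $g(0)=0$. Then
\begin{multline*}
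E_*(t)^2+\int_0^tG_*^2\lesssim\|g(t)\|_0^2\\
+\int_0^t\Big(\gamma^2E_*^2+\|F\|_0^2+\|g\|_1^2+(\|F\|_1+\|f\|_0)E_*+|\la g_t,Y_t\ra|\Big).
\end{multline*}
In particular $Y=0$ if $F$, $f$ and $g$ vanish.
\end{lemma}

\begin{proof}
We test with $Y_t$, and use $\|\cE-F\|_0\lesssim E_*$ and $\|R\,(\cU Y,\cW Y)\|_0\lesssim\gamma(E_*+G_*)$. After absorption of $G_*$, this bounds $\|Y_t(t)\|_0^2+\int_0^tG_*^2$ by the integral on the right.

We then test with $(1-\Delta)Y$, where $\Delta$ acts on $x$. We integrate the term $(MY_t+g)_t$ by parts in time and use \eqref{sym} with $|a|\leq1$. The commutators and $\|B\,\cU Y\|_1$ are bounded by $C(E_*+G_*)$. We obtain
\begin{multline*}
\|Y(t)\|_1^2+\|\p Y(t)\|_1^2\lesssim\|Y_t(t)\|_0^2+\|g(t)\|_0^2\\
+\int_0^t\Big(\gamma^2E_*^2+G_*^2+\|g\|_1^2+(\|F\|_1+\|f\|_0)E_*\Big).
\end{multline*}
It remains to add a large multiple of the first estimate. The last assertion follows from Gronwall's lemma.
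\end{proof}

\subsection{Fixed-point argument: proof of the main theorems}
Let $[\![f]\!]=\esup_y\|f\|_{C^{s+4}_{t,x}}$.

\begin{proposition}\label{prop_nl}
Let $X^a$ be the lift of a macroscopic state of class $C^{s+10}$ on $[0,T_0]$, and let $r^a=\alpha_j\rho_j$ in layer $j$. There exist $c_0,C>0$ with the following property. Let $T\leq T_0$, let $X^b$ and $r^0$ be given, and set
$$
\delta_1=[\![X^b-X^a]\!]+[\![\p(X^b-X^a)]\!]+[\![r^0-r^a(0)]\!].
$$
Assume that $\cN(X^b;\eta)=\la F,\p\eta\ra+\la f,\eta\ra$ on $[0,T]$ for all $\eta\in W$, and that $\eps+\delta_1+\cS\leq c_0$. Then there exists $Y\in\cX$ with $\|Y\|_\cX\leq C\cS$ such that $\cN(X^b+Y;\eta)=0$ for all $\eta\in W$. Moreover $J$, $\det(I-\nabla\Phi)$ and $\theta$ are bounded below by $1/C$. There is no other solution in $\cX$ for which these quantities have positive lower bounds.
\end{proposition}

\begin{proof}
{\bf Step 1. The iteration.} We insert $X=X^b+Y$ in Lemma \ref{lem_struct}. Set
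$$
\mathsf B^\sharp=\mathsf A\,\p X^b_t+\mathsf A_i\,\p_i\p X^b+\mathsf B,\qquad\mathsf R^\sharp=\mathsf R+(\mathsf MX^b_t)_t .
$$
The first is a function of $(t,x,y,\cU Y)$. The second also depends on $\cW Y$, as a polynomial of degree at most two. For $c_0$ small, they are defined when $\cU Y$ lies in a fixed ball $\mathcal O$ centered at $0$, on which the stated lower bounds hold. They are of class $C^{s+2}$ in $(t,x,\cU Y)$, uniformly in $y$ and $\eps$. Applying Taylor's formula to $\mathsf B^\sharp$ and to the part of $\mathsf R^\sharp$ that does not contain $\cW Y$, we can write
$$
\mathsf B^\sharp=\mathsf B^\sharp|_{Y=0}+B[Y]\,\cU Y,\qquad\mathsf R^\sharp=\mathsf R^\sharp|_{Y=0}+R[Y]\,(\cU Y,\cW Y).
$$
Here $B[Y]$ is a function of $\cU Y$, and $R[Y]$ is affine in $\cW Y$ with coefficients depending on $\cU Y$. The terms evaluated at $Y=0$ add up to $\cN(X^b;\eta)$. The equation to be solved is thus \eqref{lin}, with the given $F,f$, with $B=B[Y]$ and $R=R[Y]$, and with $M,A,A_i$ equal to $\mathsf M,\mathsf A,\mathsf A_i$ evaluated at $X^b+Y$.

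We freeze these coefficients at some $\tilde Y$ with $\|\tilde Y\|_\cX\leq\varrho$. We take $\varrho\leq1$ so small that $\cU\tilde Y\in\frac12\mathcal O$. The last two lines of \eqref{H} follow from \eqref{basic} and the Moser inequalities, with $\gamma=C(1+G[\tilde Y])$. Here we use that $\mathsf A$ does not depend on $X_t$, and that $\mathsf M$ depends on neither $X_t$ nor $\p_dX$. The matrix $A$ is within $C(\eps+\delta_1+\varrho)$, in $L^\infty$, of the matrix $A^a$ of Lemma \ref{lem_korn}. By that lemma and Lemma \ref{lem_struct}, the first line of \eqref{H} holds when $c_0$ and $\varrho$ are small. The constant $\Lambda$ depends only on the macroscopic state.

Proposition \ref{prop_lin} provides a solution $Y=\mathcal T\tilde Y$ with $\|Y\|_\cX\leq C\cS$. If $Cc_0\leq\varrho$, then $\mathcal T$ maps the ball of radius $\varrho$ into itself.

\medskip
\noindent{\bf Step 2. Contraction.} Let $Y_1=\mathcal T\tilde Y_1$ and $Y_2=\mathcal T\tilde Y_2$. Put $Y=Y_1-Y_2$ and $\tilde Y=\tilde Y_1-\tilde Y_2$, and write $\tilde E_*,\tilde G_*$ for the low norms of $\tilde Y$. Primes now denote differences of coefficients. The function $Y$ satisfies the equation of Lemma \ref{lem_low}, with the coefficients of $\tilde Y_1$ and the sources
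$$
g=M'\p_tY_2,\qquad F'=A'\p\p_tY_2+A_i'\p_i\p Y_2+B'\cU Y_2,\qquad f'=R'(\cU Y_2,\cW Y_2).
$$
Take $\gamma=C(1+G[\tilde Y_1]+G[\tilde Y_2]+G[Y_2]/\varrho)$, which is bounded in $L^2(0,T)$. The mean value theorem gives
\begin{gather*}
\|M'\|_0\lesssim\|\tilde Y\|_1,\qquad\|(M',A')\|_1+\|(A_i',B')\|_0+\|M'\|_{L^4}\lesssim\tilde E_*,\\
\|(A_i',B')\|_1+\|M'_t\|_0\lesssim\tilde E_*+\tilde G_*,\qquad\|R'\|_0\lesssim\gamma\tilde E_*+\tilde G_* .
\end{gather*}
For the $L^4$ bound we applied the embedding $H^1(\T^m\times(0,1))\subset L^4$ to $\tilde Y$ and $\nabla\tilde Y$. We estimate the factors involving $Y_2$ by \eqref{basic}, and we bound $\la M'\p_t^2Y_2,Y_t\ra$ by $\|M'\|_{L^4}\|\p_t^2Y_2\|_0\|Y_t\|_{L^4}$. This yields
\begin{gather*}
\|g\|_0\lesssim\varrho\|\tilde Y\|_1,\qquad\|g\|_1+\|F'\|_0\lesssim\varrho\gamma\tilde E_*,\qquad\|F'\|_1+\|f'\|_0\lesssim\varrho\gamma(\gamma\tilde E_*+\tilde G_*),\\
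|\la g_t,Y_t\ra|\lesssim\varrho\tilde G_*E_*+\varrho\gamma\tilde E_*(E_*+G_*).
\end{gather*}
Since $\|\tilde Y(t)\|_1^2\lesssim\int_0^t\tilde E_*(\tilde E_*+\tilde G_*)$, Lemma \ref{lem_low} gives
\begin{equation}\label{diff}
E_*(t)^2+\int_0^tG_*^2\lesssim\int_0^t\Big(\gamma^2E_*^2+\varrho^2\gamma^2\tilde E_*^2+\varrho^2\tilde E_*\tilde G_*+\varrho\gamma E_*\tilde G_*\Big).
\end{equation}
By Gronwall's lemma, $\mathcal T$ is Lipschitz with constant $C\varrho$ for the norm $(\sup E_*^2+\int_0^TG_*^2)^{1/2}$. The closed ball of $\cX$ is complete for this norm, by weak lower semicontinuity. We fix $\varrho$ small, then $c_0$, and obtain a fixed point.

\medskip
\noindent{\bf Step 3. Uniqueness.} Let $Y_1$ be the fixed point and let $Y_2\in\cX$ be another solution. The map $t\mapsto\cU Y_2$ is continuous with values in $L^\infty$. This is clear for $Y_2$ and $\p Y_2$, and it follows from \eqref{trace} for $\p_tY_2$, which is continuous for $\|\cdot\|_8$ by interpolation. Suppose that $Y_1=Y_2$ on $[0,t_*]$ with $0\leq t_*<T$. Then $\cU Y_2\in\mathcal O$ on a slightly longer interval. On that interval \eqref{diff} holds with $\tilde Y=Y=Y_1-Y_2$, with $\varrho$ replaced by $1+\|Y_2\|_\cX$ and with constants depending on $Y_2$. The factors $G_*$ on the right are absorbed by Young's inequality, and Gronwall's lemma gives $Y=0$ there. Hence $Y_1=Y_2$ on $[0,T]$.
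\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Take $s=10$ and $W=V$. By \eqref{X}, the initial values of $X$ and $X_t$ are
$$
X_0=(0,\zeta^0,0),\qquad X_1=(u^0,\ v_d^0-u^0\cdot\nabla\zeta^0,\ \theta^0).
$$
The assumption on $v^0\cdot n$ means that $X_1\in V$. Set
$$
X^b=X^a+(X_0-X^a(0))+t(X_1-X^a_t(0)).
$$
Then $X^b_t\in V$ and $\delta_1\lesssim\delta_0$. The macroscopic state solves \eqref{BN}--\eqref{exchange}, so the sum in \eqref{cons} vanishes on $V$. Replacing $(X^a,r^a(0))$ by $(X^b,r^0)$ changes the factors of $\eta$ and $\p\eta$ in Lemma \ref{lem_struct} by $O(\delta_0)$ in $L^\infty_yC^{s+1}_{t,x}$. With \eqref{cons2}, we find $\cN(X^b;\eta)=\la F,\p\eta\ra+\la f,\eta\ra$ on $V$, where $\cS\lesssim\eps+\delta_0$.

Proposition \ref{prop_nl} gives a unique strong solution $X=X^b+Y$, and $|\cU X-\cU X^a|_4\lesssim\eps+\delta_0$ on $[0,T]$. By \eqref{mass} and \eqref{vX}, the same bound holds in $L^\infty$ for $(\rho,v,\theta)-(\rho^a,v^a,\theta^a)$. Finally, in the original labels, $h_j^\eps-h_{j-1}^\eps=\int_{I_j}J\,dy$ and $v_d^a=O(\eps)$. This proves \eqref{rate}.
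\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Apply Theorem \ref{thm_main} with $\delta_0=0$. Extend the solution by successive reflections across the planes $z\in\eps\mathbb Z$, with $v_d$ odd and $\rho,u,\theta$ even. The equations and the interface conditions are invariant under reflection. The same fluid lies on both sides of each plane. By \eqref{BC}, the velocity, the temperature, the traction $\Sigma n$ and the heat flux are continuous across it, so \eqref{NS} holds across it. By \eqref{rate}, the mean of $\mathbf 1_{\text{fluid }j}\Psi(\rho^\eps,v^\eps,\theta^\eps)$ in $z$ between two consecutive planes converges uniformly to $\alpha_j\Psi(\rho_j,(u_j,0),\theta_j)$. The weak convergence follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_BN}]
The data determine $\p_t\alpha_j(0)$ through \eqref{closure}. Two solutions with the same data therefore have the same lift at $t=0$. By Theorem \ref{thm_main} they are limits of the same microscopic solutions, so they coincide.

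For existence we take $s=2\ell+4$ and $W=V^\flat$. Let $\dot\alpha_j$ be the value of $\p_t\alpha_j(0)$ prescribed by \eqref{BN}--\eqref{closure}, and note that $\sum_j\dot\alpha_j=0$. Consider the state in which $u_j$ and $\theta_j$ keep their initial values, $\alpha_j=\alpha_j(0)+t\dot\alpha_j$, and $\rho_j$ solves the mass equation. It is a smooth macroscopic state on some interval $[0,T_0]$, and the functions $\sigma_j(0)$ are all equal. In \eqref{cons} we may thus replace $\sigma_j$ by $\sigma_j-\sigma_j(0)$. On $[0,T]$ this gives $\cS\lesssim\sqrt T+\eps$. We fix $T$ small. For all small $\eps$, Proposition \ref{prop_nl} with $X^b=X^a$ gives a solution $X^\eps$ of $\cN(X^\eps;\cdot)=0$ on $V^\flat$.

As $X^\eps-X^a\in V^\flat$, the function $X^\eps$ is the lift of a macroscopic state $(\alpha_j^\eps,\rho_j^\eps,u_j^\eps,\theta_j^\eps)$ with the given data. These states have uniform positive lower bounds. They are bounded in $L^\infty_tH^{s-1}$, and their time derivatives are bounded in $L^2_{t,x}$. A subsequence converges in $C([0,T];H^{s-2})$. In addition, $\p_t\alpha_j^\eps$ is bounded in $L^2_tH^{s-1}$ and $Dv_d^\eps$ is bounded in $L^2$. Hence $\nabla\zeta^\eps=O(\eps)$ in $L^\infty_tC^2_x$ and $b^\eps=O(\eps)$ in $L^2_tC^2_x$, uniformly in $y$.

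We apply the computation leading to \eqref{cons} to $X^\eps$. Test functions in $V^\flat$ with $\chi=0$ show that $\mathcal M_j^\eps$ and $\mathcal Q_j^\eps$ tend to zero as distributions. Next take $\varphi=\vartheta=0$ and $\chi=\eps\chi_0(x)(1-|y-j|)_+$ in the original labels, with $1\leq j<k$. Then
$$
\int_{\T^m}(\sigma^\eps_{j+1}-\sigma^\eps_j)\chi_0\,dx=\iint r^\eps Dv^\eps_d\,\chi+\mu\,b^\eps\cdot(J^\eps\nabla\chi-\p_d\chi\nabla\zeta^\eps)\,dx\,dy .
$$
After an integration by parts in $x$, this gives $\sigma_{j+1}^\eps-\sigma_j^\eps=O(\eps)$ in $L^2_{t,x}$. By \eqref{sat}, it follows that $\sigma_j^\eps=-\pi^\eps+O(\eps)$ in $L^2_{t,x}$, where $\pi^\eps$ is defined by \eqref{closure} and converges uniformly. So $\sigma_j^\eps$ and $\omega_j^\eps$ converge strongly in $L^2_{t,x}$, and we can pass to the limit in $\mathcal M_j^\eps$ and $\mathcal Q_j^\eps$. The limit solves \eqref{BN}--\eqref{exchange}.

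This system expresses the time derivatives of the unknowns as smooth functions of their space derivatives of order at most two. By induction, the time derivatives of order $l\leq\ell$ belong to $C([0,T];H^{s-2-2l})$. The solution is therefore of class $C^\ell$.
\end{proof}

\appendix

\section{A Korn inequality for sliding layers}

\begin{lemma}\label{lem_korn}
Let $X^a$ be the lift of a macroscopic state of class $C^2$ on $[0,T_0]$. Let $A^a$ be the matrix $\mathsf A$ evaluated at $X^a$, with $\nabla\zeta^a$ replaced by $0$. There exist $c,C>0$, independent of $\eps$ and $t$, such that
$$
\la A^a\p\eta,\p\eta\ra\geq c\|\p\eta\|_0^2-C\|\eta\|_0^2\qquad\text{for all }\eta\in V .
$$
\end{lemma}

\begin{proof}
We use the labels $y\in(0,k)$. When $\nabla\zeta$ is replaced by $0$, the field $L\eta$ becomes $\tilde\eta=(\tilde\varphi,\chi,\psi)$, and $L$ is independent of $y$ in each layer. So $\p\tilde\eta=L\p\eta+O(|\eta|)$. By \eqref{visc}, we have $\la A^a\p\eta,\p\eta\ra\geq c\mathcal P-C\|\eta\|_0^2$, where
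$$
\mathcal P=\iint|\mathbb D\tilde\varphi|^2+\alpha\,|\alpha^{-1}\p_d\tilde\varphi+\nabla\chi|^2+|\p_d\chi|^2+|\p\psi|^2 .
$$
It suffices to prove that $\|\p\tilde\eta\|_0^2\lesssim\mathcal P$. On the torus, $\|\nabla\tilde\varphi\|_0^2\leq2\|\mathbb D\tilde\varphi\|_0^2$. Expanding the square, we get
\begin{equation}\label{K1}
\|\p\tilde\eta\|_0^2\lesssim\mathcal P+|\la\p_d\tilde\varphi,\nabla\chi\ra| .
\end{equation}
Let $f(y)$ and $g(y)$ be the Fourier coefficients of $\tilde\varphi$ and $\chi$ at the mode $\xi$, and let $\|\cdot\|$ be the norm of $L^2(0,k)$. After an integration by parts in $y$, the contribution of this mode to the last term is at most
$$
|\xi|\,\|f\|\,\|\p_dg\|+\eps^{-1}|\xi|\sum_{j=1}^{k-1}|[f](j)|\,|g(j)| .
$$
The trace inequality gives $|[f](j)|\lesssim\|f\|+(\eps\|f\|\|\p_df\|)^{1/2}$. As $g$ is continuous and $g(0)=0$, we have both $|g(j)|\lesssim\eps\|\p_dg\|$ and $|g(j)|^2\leq2\eps\|g\|\|\p_dg\|$. The powers of $\eps$ cancel, and the contribution is bounded by a constant times
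$$
|\xi|\,\|f\|\,\|\p_dg\|+\big(|\xi|\|f\|\cdot\|\p_df\|\cdot|\xi|\|g\|\cdot\|\p_dg\|\big)^{1/2}.
$$
Summing over $\xi$, we obtain
$$
|\la\p_d\tilde\varphi,\nabla\chi\ra|\lesssim\|\p_d\chi\|_0^{1/2}\|\p\tilde\eta\|_0^{3/2}\leq\mathcal P^{1/4}\|\p\tilde\eta\|_0^{3/2}.
$$
Young's inequality in \eqref{K1} ends the proof.
\end{proof}

\section{The derived closure versus earlier models}

Let $k=2$ and $b_j=\alpha_j/\nu_j$. The two equations for the volume fractions are
$$
\p_t\alpha_1+u_1\cdot\nabla\alpha_1=b_1(P_1-\pi),\qquad-\p_t\alpha_1-u_2\cdot\nabla\alpha_1=b_2(P_2-\pi).
$$
Eliminating $\pi$, and then $\p_t\alpha_1$, gives \eqref{two}. The comparisons that follow are algebraic.

If we set $m=1$, $u_1=u_2$ and $\mu_j=0$, then $P_j=p_j-\nu_j\p_xu$, and the first equation of \eqref{two} is the relaxation law of \cite{BH2}. When the velocities differ, put $a=\alpha_2\nu_1/(\alpha_1\nu_2+\alpha_2\nu_1)$. Then $u_I=au_1+(1-a)u_2$, and the part of $\pi$ that contains no derivative is $(1-a)p_1+ap_2$. The volume fraction thus tends to follow the more viscous phase, while the less viscous phase tends to impose its pressure. As $\nu_2/\nu_1\to0$ these two quantities become $u_1$ and $p_2$, which is the choice made in \cite{BN} for a solid and a gas.

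Finally, the closure is consistent with the second law of thermodynamics, for any $k$. If the equations of state admit entropies $s_j$ with $\theta\,ds_j=de_j+p_j\,d(1/\rho)$, then \eqref{BN}--\eqref{exchange} give
$$
\alpha_j\rho_j\theta_jD_js_j=\alpha_j\Big(2\mu_j\big(|\mathbb Du_j|^2+\omega_j^2\big)+\lambda_j(\dv u_j+\omega_j)^2\Big)+\dv(\alpha_jK_j\nabla\theta_j)+\mathfrak q_j .
$$
The first term on the right is nonnegative by \eqref{visc}, and $\sum_j\mathfrak q_j/\theta_j\geq0$.

\end{document}
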